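\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\ca}{\operatorname{Cap}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}

\title[The lower tail of the capacity of the range]{The Full Lower Tail of the Capacity of the Random Walk Range in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the logarithmic asymptotics of the lower tail of the capacity of the simple random walk range in $\Z^4$, at every level between the central limit window and bounded capacity. The moderate deviation formula of Adhikari and Okada holds for all speeds $1\ll b_n\ll\log n$, as they conjectured, and it fails at speed $\log n$. At that speed we prove a large deviation principle whose rate function is defined through a scattering length. This function interpolates between the constant of a generalized Gagliardo--Nirenberg inequality and the principal Dirichlet eigenvalue of the ball, which governs all smaller values of the capacity.
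\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the probability that the range of a four dimensional random walk has small capacity. Let $(\cS_t)_{t\ge0}$ be simple random walk on $\Z^4$, with Green's function $G_D$, and let $\tau_A$ be its first positive hitting time of a finite set $A$. We write
\[
\ca(A):=\sum_{x\in A}\PP^x(\tau_A=\infty),\qquad X_n:=\ca(\cS[1,n]),\qquad \cS[1,n]:=\{\cS_1,\dots,\cS_n\}.
\]

The capacity of the range was first studied by Jain and Orey \cite{JO}, who showed that it grows linearly exactly when $d\ge5$. In the critical dimension $d=4$, Asselah, Schapira and Sousi \cite{ASS1} deduced from the non-intersection estimates of Lawler \cite{La} that
\begin{equation}\label{eq:mean}
\E X_n\sim q_n n,\qquad q_n:=\frac{\pi^2}{8\log n}.
\end{equation}
Chang \cite{Ch} proved a weak law of large numbers. The strong law, and a non-Gaussian limit law for fluctuations of order $n/(\log n)^2$, were obtained in \cite{ASS2}. Dembo and Okada \cite{DO} proved laws of the iterated logarithm. For deviation bounds in $d\ge5$, see \cite{AS,AP}.

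The first exact lower tail asymptotics in $d=4$ are due to Adhikari and Okada \cite{AO}. Let $G(x)=(2\pi^2|x|^2)^{-1}$, and let $\tilde\kappa=\tilde\kappa(4,2)$ be the best constant in the generalized Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\iint\phi^2(x)G(x-y)\phi^2(y)\,dx\,dy\le\tilde\kappa^4\|\phi\|_2^2\|\nabla\phi\|_2^2,\qquad\phi\in H^1(\R^4).
\end{equation}
Their theorem states that, if $b_n\to\infty$ and $b_n=O(\log\log n)$, then for $\lambda>0$,
\begin{equation}\label{eq:MD}
\lim_{n\to\infty}\frac1{b_n}\log\PP\Big(X_n-\E X_n\le-\frac{\lambda nb_n}{(\log n)^2}\Big)=-I_4(\lambda),\qquad I_4(\lambda):=\frac{2\lambda}{\pi^4\tilde\kappa^4}.
\end{equation}
They conjectured that the optimal condition is $b_n=o(\log n)$. The best result known to us is that of Adhikari and Park \cite{AP}, who proved \eqref{eq:MD} for $b_n=o(\log n/\log\log n)$.

These results parallel those for the volume of the planar range \cite{LG,BCR}. For the planar Wiener sausage, two further regimes are understood. Van den Berg, Bolthausen and den Hollander \cite{BBH} treated deviations of the order of the mean, through their ``Swiss cheese'' picture, and Donsker and Varadhan \cite{DV2} treated much smaller volumes. We are not aware of exact counterparts for the capacity of the range in $\Z^4$. (The introduction of \cite{ASS2} mentions work of Erhard and Poisat on large deviations for the capacity of the Wiener sausage, which we have not been able to consult.) Here we prove the conjecture and settle both remaining regimes.

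\subsection{Main results}

Let $\Phi=\{\phi\in H^1(\R^4):\|\phi\|_2=1\}$ and $\dot H^1=\{v\in L^4(\R^4):\nabla v\in L^2\}$. Set
\[
\cE(\phi):=\frac18\int|\nabla\phi|^2,\qquad\cD(v):=\frac1{\pi^2}\int|\nabla v|^2,\qquad
\Gamma(\phi):=\inf_{v\in\dot H^1}\Big\{\cD(v)+\int(1-v)^2\phi^2\Big\}.
\]
Up to normalization, $\Gamma(\phi)$ is the scattering length of the potential $\phi^2$, in the sense of Kac and Luttinger \cite{KL}. Our rate function is
\[
J(a):=\inf\{\cE(\phi):\phi\in\Phi,\ \Gamma(\phi)\le a\},\qquad0<a<1.
\]
Let $j_1=3.8317\ldots$ be the first positive zero of the Bessel function of order one. Thus $j_1^2$ is the principal Dirichlet eigenvalue of $-\Delta$ in the unit ball of $\R^4$.

\begin{thm}\label{thm:main}
Suppose that $x_n\to\infty$ and $(\E X_n-x_n)(\log n)^2/n\to\infty$. Then
\begin{equation}\label{eq:main}
\log\PP(X_n\le x_n)=-(1+o(1))\,J\Big(\frac{x_n}{\E X_n}\Big)\log n.
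\end{equation}
In particular, the following hold.
\begin{enumerate}
\item[(i)] If $b_n\to\infty$ and $b_n=o(\log n)$, then \eqref{eq:MD} holds for every $\lambda>0$.
\item[(ii)] For every $a\in(0,1)$,
\[
\PP\Big(X_n\le a\,\frac{\pi^2n}{8\log n}\Big)=n^{-J(a)+o(1)}.
\]
\item[(iii)] If $x_n\to\infty$ and $x_n=o(n/\log n)$, then
\[
\lim_{n\to\infty}\frac{x_n}{n}\log\PP(X_n\le x_n)=-\frac{\pi^2j_1^2}{16}.
\]
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:J}
Put $\kappa_*:=4\pi^2\tilde\kappa^4$. The function $J$ is a continuous decreasing bijection from $(0,1)$ to $(0,\infty)$, and
\[
J(a)\ge\frac{1-a}{\kappa_*a},\qquad\lim_{a\uparrow1}\frac{J(a)}{1-a}=\frac1{\kappa_*},\qquad\lim_{a\downarrow0}aJ(a)=\frac{j_1^2}2.
\]
\end{prop}

The polynomial tail in (ii) yields a law of Erd\H os--R\'enyi type.

\begin{cor}\label{cor:ER}
For every $\theta>0$, almost surely,
\[
\lim_{n\to\infty}\frac{\log n}{n}\min_{0\le k\le n^{1+\theta}}\ca(\cS[k+1,k+n])=\frac{\pi^2}8J^{-1}(\theta).
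\]
\end{cor}

\begin{rem}
The range in (i) is optimal. For $b_n=\log n$ and $0<\lambda<\pi^2/8$, the limit in \eqref{eq:MD} equals $-J(1-8\lambda/\pi^2)$, which is strictly less than $-I_4(\lambda)$ by Proposition \ref{prop:J}. The two hypotheses of Theorem \ref{thm:main} mark the two ends of the lower tail. If $\E X_n-x_n=O(n/(\log n)^2)$, the limit law of \cite{ASS2} applies. If $x_n$ is bounded, only finitely many shapes of the range are allowed.
\end{rem}

\subsection{Strategy}

In \cite{AO,AP}, the cross term between two pieces of the walk is written as a quadratic main term plus a third order remainder, and the remainder is controlled by moments. When $b_n$ is comparable to $\log n$, the higher order terms are no longer small. We therefore make no expansion, and use the variational principle for the capacity instead.

Cut the walk into blocks. To bound $X_n$ from below, we use as a test measure the sum of the equilibrium measures of the blocks, multiplied by a slowly varying weight. To bound $X_n$ from above, we split the true equilibrium measure among the blocks. Both bounds lead to the same functional of the occupation measure, which is quadratic in regime (i) and is the scattering length in regime (ii).

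The escape probabilities never need to be estimated individually. The total equilibrium mass of a stretch of the path is at most the capacity of that stretch. By subadditivity, this capacity has a stretched exponentially small upper tail. Hence on mesoscopic scales the equilibrium measure is dominated by $(1+o(1))q_n$ times the occupation measure, outside an event which is invisible at speed $\log n$. This one-sided bound is enough.

Section \ref{sec:proof} reduces Theorem \ref{thm:main} to Theorem \ref{thm:two} and proves the a priori estimates. Section \ref{sec:short} removes short range interactions, and Section \ref{sec:lead} proves Theorem \ref{thm:two}. The appendix treats $J$ and a Brownian estimate. The only result on $X_n$ that we quote is \eqref{eq:mean}. In particular, the proof does not use the theorems of \cite{AO,AP}.

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:ER}}\label{sec:proof}

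We write $q=q_n$ and $|x|_+=\max(|x|,1)$, and $B(x,\rho)$ is the closed ball. The positive constants $c,C$ do not depend on $n$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability at most $C\exp(-n^c)$. For an integer interval $T$, let $\cS(T)=\{\cS_t:t\in T\}$ and $X(T)=\ca(\cS(T))$. Then $X(T)$ has the law of $X_{|T|}$, and these variables are independent for disjoint intervals.

We use the following standard facts \cite{LL}. The transition probabilities and the Green's function satisfy
\begin{equation}\label{eq:green}
p_t(z)\le C(t+1)^{-2},\qquad G_D(z)\sim\frac2{\pi^2|z|^2}\quad(|z|\to\infty).
\end{equation}
The equilibrium measure $e_A(x)=\one_A(x)\PP^x(\tau_A=\infty)$ satisfies $G_De_A\le1$, with equality on $A$. If $A\subset A'$, then $e_{A'}\le e_A$ on $A$. Capacity is monotone and subadditive. The kernel $G_D$ is positive definite, and we write $\|\nu\|_{G}^2=\langle\nu,G_D\nu\rangle$. For $\nu$ supported on $A$, expanding the last square gives
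\begin{equation}\label{eq:var}
\ca(A)=2\nu(A)-\|\nu\|_G^2+\|e_A-\nu\|_G^2.
\end{equation}

We also use Khas'minskii's lemma \cite{Kh}. If $V\ge0$ and $m\le\infty$, then
\begin{equation}\label{eq:khas}
\sup_x\E^x\sum_{t=0}^mV(\cS_t)\le\alpha\quad\Longrightarrow\quad\sup_x\E^x\exp\Big(\frac1{2\alpha}\sum_{t=0}^mV(\cS_t)\Big)\le2.
\end{equation}
Indeed, by ordering the times, the $k$-th moment of the sum is at most $k!\alpha^k$.

\subsection{Reduction to two scales of deviation}

We treat regimes (i) and (ii) together. Assume that $b=b_n\to\infty$ and that
\begin{equation}\label{eq:regime}
\epsilon_n:=b/\log n\quad\text{either tends to }\epsilon=0\text{ or is identically equal to }\epsilon=1.
\end{equation}
The length scale and the deviation scale are
\[
r:=\sqrt{n/b},\qquad s_n:=qn\epsilon_n=\frac{\pi^2}8\frac{nb}{(\log n)^2}.
\]
For $u\ge0$, let $h_0(u)=2u$, and for $\zeta>0$ let
\begin{equation}\label{eq:h}
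h_\zeta(u):=\min_{0\le w\le1}\Big\{\frac{(1-w)^2}{\zeta}+2wu\Big\}=\frac{1-(1-\zeta u)_+^2}{\zeta}.
\end{equation}
The minimum is attained at $w=(1-\zeta u)_+$. Each $h_\zeta$ is nondecreasing and $2$-Lipschitz, and $2u-\zeta u^2\le h_\zeta(u)\le2u$. Define
\[
F_\epsilon(\phi):=\sup_{0\le v\in\dot H^1}\Big\{\int h_\epsilon(v)\phi^2-\cD(v)\Big\},\qquad
\cI_\epsilon(x):=\inf\{\cE(\phi):\phi\in\Phi,\ F_\epsilon(\phi)\ge x\}.
\]

Truncating $v$ to $[0,1]$ shows that $F_1=1-\Gamma$. Next, let $g(x):=(4|x|^2)^{-1}=\frac{\pi^2}2G(x)$, the kernel of $\pi^2(-\Delta)^{-1}$. The supremum defining $F_0$ is attained at $v=g*\phi^2$, so by \eqref{eq:GN},
\begin{equation}\label{eq:F0}
F_0(\phi)=\langle\phi^2,g*\phi^2\rangle\le\kappa_*\cE(\phi).
\end{equation}
The constant is sharp, and both sides are multiplied by $\lambda^2$ under $\phi\mapsto\lambda^2\phi(\lambda\,\cdot)$. Therefore
\begin{equation}\label{eq:rates}
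\cI_0(x)=x/\kappa_*,\qquad\cI_1(x)=J(1-x).
\end{equation}
Both functions are positive, finite and continuous on the range considered below.

\begin{thm}\label{thm:two}
Assume \eqref{eq:regime}. Let $x>0$, with $x<1$ if $\epsilon=1$. Then
\[
\lim_{n\to\infty}\frac1b\log\PP(\E X_n-X_n\ge xs_n)=-\cI_\epsilon(x).
\]
\end{thm}

The proof is in Section \ref{sec:lead}. We first deduce the main results from it and Proposition \ref{prop:J}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is the case $\epsilon=0$, $x=8\lambda/\pi^2$. Part (ii) follows from the case $\epsilon=1$, by \eqref{eq:mean} and the continuity of $J$.

\emph{Upper bound in (iii).} Fix $a\in(0,1)$, and let $m=m_n\ge3$ be the least integer with $aq_mm\ge x_n$. Then $m\to\infty$, $aq_mm\sim x_n$ and $m=o(n)$. If $X_n\le x_n$, then each of $\lfloor n/m\rfloor$ disjoint pieces of length $m$ has capacity at most $aq_mm$. By (ii),
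\[
\log\PP(X_n\le x_n)\le-(1+o(1))\frac nmJ(a)\log m=-(1+o(1))\frac{\pi^2}8aJ(a)\frac n{x_n}.
\]
Now let $a\downarrow0$ and use Proposition \ref{prop:J}.

\emph{Lower bound in (iii).} Fix $\eta\in(0,1)$, define $\rho$ by $\pi^2\rho^2/2=(1-\eta)x_n$, and let $A=B(0,\rho)\cap\Z^4$. The measure $e_A$ lives on the inner boundary of $A$, and $G_De_A(0)=1$. So \eqref{eq:green} gives $\ca(A)\sim\pi^2\rho^2/2$, and $\ca(A)\le x_n$ for large $n$.

Let $\lambda_A$ be the top eigenvalue of the transition matrix restricted to $A$, and let $z$ be a maximum point of its positive eigenfunction. Then $\PP^z(\cS[1,n]\subset A)\ge\lambda_A^n$. Using $\phi(\cdot/\rho)$ in the Rayleigh quotient, with $\phi$ smooth and compactly supported in the open unit ball, gives $1-\lambda_A\le(j_1^2+o(1))/(8\rho^2)$. By translation invariance,
\[
\log\PP(X_n\le x_n)\ge-(1+o(1))\frac{\pi^2j_1^2n}{16(1-\eta)x_n}.
\]
Letting $\eta\to0$ proves (iii).

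\emph{Proof of \eqref{eq:main}.} By passing to subsequences, we may assume that $a_n=x_n/\E X_n$ converges to some $a\in[0,1]$. If $0<a<1$, use (ii) and continuity. If $a=0$, use (iii) and $J(a_n)\sim j_1^2/(2a_n)$. If $a=1$, use (i) with $\lambda=1$ and
\[
b_n=(\E X_n-x_n)(\log n)^2/n\sim\tfrac{\pi^2}8(1-a_n)\log n.
\]
This gives $\log\PP(X_n\le x_n)\sim-\kappa_*^{-1}(1-a_n)\log n\sim-J(a_n)\log n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ER}]
Suppose $J(a)<\theta$. There are at least $n^\theta$ disjoint windows. By (ii), the probability that all have capacity above $aq_nn$ is at most $\exp(-n^{\theta-J(a)+o(1)})$, which is summable. This gives the upper bound.

Suppose $J(a)>\theta$. Fix a small $\eta>0$, and put $n_l=\lfloor(1+\eta)^l\rfloor$, $d_l=\lceil\eta n_l\rceil$ and $m_l=n_l-d_l$. For $n_l\le n\le n_{l+1}$, each window in the minimum contains one of $O(n_l^\theta)$ windows $[kd_l+1,kd_l+m_l]$. The probability that one of these has capacity at most $aq_{m_l}m_l$ is at most $n_l^{\theta-J(a)+o(1)}$, which is summable in $l$. So the lower limit is almost surely at least $\frac{\pi^2}8a\frac{1-\eta}{1+\eta}$. Let $\eta\to0$ and $a\uparrow J^{-1}(\theta)$.
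\end{proof}

\subsection{A priori estimates on the capacity}

\begin{lem}\label{lem:upper}
Fix $\gamma\in(0,1)$. W.o.p., $X(T)\le\gamma^{-2}q|T|$ for all intervals $T\subset[1,n]$ with $|T|\ge n^\gamma$.
\end{lem}

\begin{proof}
Take $\beta\in(\gamma^2,\gamma)$ and $k=\lceil n^\beta\rceil$. Cover $T$ by $M=\lceil|T|/k\rceil$ consecutive intervals of length $k$. Their capacities are independent and lie in $[0,k]$. By \eqref{eq:mean}, each has mean $(1+o(1))qk/\beta$. By subadditivity and Hoeffding's inequality, the bound fails for $T$ with probability at most $\exp(-cq^2M)$, where $M\ge n^{\gamma-\beta}/2$. There are at most $n^2$ intervals $T$.
\end{proof}

By \emph{blocks} we mean a partition of $[1,n]$ into $N\le(\log n)^3$ consecutive intervals $T_1,\dots,T_N$ whose lengths differ by at most one. The blocks are \emph{dyadic} if $N$ is a power of two and $T_i=((i-1)n/N,in/N]\cap\Z$. Let $e_i$ be the equilibrium measure of $\cS(T_i)$. Assigning the mass of each site to its first visit during $T_i$, we write
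\[
e_i=\sum_{t\in T_i}\omega_t\delta_{\cS_t},\qquad0\le\omega_t\le1.
\]
Given $\gamma\in(0,1)$, cut each block into intervals with lengths between $\lceil n^\gamma\rceil$ and $2\lceil n^\gamma\rceil$, which we call \emph{$\gamma$-cells}. By Lemma \ref{lem:upper}, w.o.p.\ every $\gamma$-cell $U\subset T_i$ satisfies
\begin{equation}\label{eq:cell}
\sum_{t\in U}\omega_t\le e_i(\cS(U))\le X(U)\le\gamma^{-2}q|U|.
\end{equation}
Let $K_\rho(z):=|z|_+^{-2}\one\{|z|\le\rho\}$.

\begin{lem}\label{lem:dom}
There is a universal $C$ such that w.o.p., for all $i<j$ and all $\rho\in(0,\infty]$,
\[
\sum_{|x-y|\le\rho}e_i(x)G_D(x-y)e_j(y)\le Cq^2\sum_{s\in T_i}\sum_{t\in T_j}K_{2\rho}(\cS_s-\cS_t)+n^{3/4}.
\]
\end{lem}

\begin{proof}
Use $\gamma$-cells with $\gamma=1/20$, and put $k=\lceil n^{1/20}\rceil$. Suppose $s\in U$, $t\in U'$ and $4k<|\cS_s-\cS_t|\le\rho$. For all $s'\in U$ and $t'\in U'$ we have $|\cS_{s'}-\cS_{t'}|\le2|\cS_s-\cS_t|$, and hence
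\[
G_D(\cS_s-\cS_t)\le CK_{2\rho}(\cS_{s'}-\cS_{t'}).
\]
Average over $s',t'$, multiply by $\omega_s\omega_t$, and sum using \eqref{eq:cell}. This bounds the contribution of the pairs with $|x-y|>4k$ by the first term on the right.

Let $A$ be the $4k$-neighborhood of $\cS(T_i)$. Since $G_De_i\le1$, the remaining pairs contribute at most $e_j(A)\le\#\{t\in T_j:\cS_t\in A\}$. We have $|A|\le Cn^{6/5}$, so by \eqref{eq:green},
\[
\sup_x\sum_{y\in A}G_D(x-y)\le C|A|^{1/2}\le Cn^{3/5}.
\]
Condition on the walk before $T_j$ and apply \eqref{eq:khas}. The number of visits exceeds $n^{3/4}$ with probability at most $2\exp(-cn^{3/20})$. A union bound over $i,j$ finishes the proof.
\end{proof}

Let $\|Y\|_{\psi_1}=\inf\{u>0:\E e^{|Y|/u}\le2\}$. By Bernstein's inequality, a sum of $k$ independent centered variables of norm at most $\sigma$ has norm at most $C\sigma\sqrt k$.

The next proposition follows the dyadic scheme of \cite{LG,BCR,ASS2}. An exponential moment bound for the lower tail appears in \cite{DO}. We include a short proof.

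\begin{prop}\label{prop:conc}
For $n\ge2$ we have $\|X_n-\E X_n\|_{\psi_1}\le Cn/(\log n)^2$. For dyadic blocks,
\begin{equation}\label{eq:center}
0\le\sum_{i=1}^N\E X(T_i)-\E X_n\le\frac{Cn\log N}{(\log n)^2}.
\end{equation}
\end{prop}

\begin{proof}
\emph{An exponential moment for the walk.} Let $u(x)=(A+|x|^2)^{-1/2}$. In $\R^4$ we have $\Delta u\le-u^3$, and the fourth derivatives of $u$ are $O(u^5)$. If $A$ is a large constant, Taylor's formula gives
\[
\E^xu(\cS_1)\le u(x)\big(1-u(x)^2/16\big)\le u(x)\exp(-2c|x|_+^{-2}).
\]
Hence $u(\cS_k)\exp(2c\sum_{t<k}|\cS_t|_+^{-2})$ is a supermartingale. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:hardy}
\E^x\exp\Big(c\sum_{t=0}^n|\cS_t|_+^{-2}\Big)\le\Big(u(x)\,\E^x\frac1{u(\cS_{n+1})}\Big)^{1/2}\le C\Big(1+\frac{\sqrt n}{|x|_+}\Big)^{1/2}.
\end{equation}

\emph{Two blocks.} Let $N=2$, $m=|T_1|$, and $Z=\sum_{s\in T_1}\sum_{t\in T_2}|\cS_s-\cS_t|_+^{-2}$. Apply Jensen's inequality to the average over $s$, and then the Markov property at time $m$ and \eqref{eq:hardy}. Since $\E|\cS_k|_+^{-1/2}\le C(k+1)^{-1/4}$, we get
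\[
\E e^{cZ/m}\le\frac Cm\sum_{k=0}^{m-1}\E\Big(1+\frac{\sqrt n}{|\cS_k|_+}\Big)^{1/2}\le C.
\]
Let $\chi=X(T_1)+X(T_2)-X_n\in[0,n]$. Taking $\nu=e_1+e_2$ in \eqref{eq:var} gives $\chi\le2\langle e_1,G_De_2\rangle$. By Lemma \ref{lem:dom}, w.o.p.\ $(\log n)^2\chi/n\le CZ/n+C$. The exceptional event contributes at most $C\exp((\log n)^2-n^c)\le C$ to the exponential moment of $(\log n)^2\chi/n$. Therefore
\begin{equation}\label{eq:chi}
\|\chi\|_{\psi_1}\le Cn/(\log n)^2.
\end{equation}

\emph{Iteration.} Bisect $[1,n]$ dyadically $L$ times, where $2^L\le\sqrt n$. This gives
\[
X_n=\sum_{i=1}^{2^L}X(T_{L,i})-\sum_{l=0}^{L-1}\sum_{i=1}^{2^l}\chi_{l,i}.
\]
For each $l$, the $\chi_{l,i}$ are independent and nonnegative. By \eqref{eq:chi}, they have norm at most $C2^{-l}n/(\log n)^2$. Taking expectations proves \eqref{eq:center}.

Now choose $L$ maximal and center each term. The sum at level $l$ has norm at most $C2^{-l/2}n/(\log n)^2$. The first sum has $O(\sqrt n)$ independent terms bounded by $C\sqrt n$, so it has norm at most $Cn^{3/4}$. The triangle inequality completes the proof.
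\end{proof}

Under \eqref{eq:regime}, call a sequence of events \emph{negligible} if $b^{-1}$ times the logarithm of their probability tends to $-\infty$. Since $b\le\log n$ for large $n$, the complement of an event that holds w.o.p.\ is negligible. If $N\to\infty$ and $\eta>0$, then Proposition \ref{prop:conc} and independence give
\begin{equation}\label{eq:blocks}
\PP\Big(\sum_{i=1}^N|X(T_i)-\E X(T_i)|>\eta s_n\Big)\le2^Ne^{-c\eta bN},
\end{equation}
so this event is negligible too.

\section{Controlling the Short Range Interactions}\label{sec:short}

Assume \eqref{eq:regime}, and take dyadic blocks with $b\le N<2b$. Define
\[
Z_\delta:=\sum_{i<j}\sum_{s\in T_i}\sum_{t\in T_j}K_{\delta r}(\cS_s-\cS_t).
\]

\begin{prop}\label{prop:short}
For every $\eta>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1b\log\PP(Z_\delta>\eta nb)=-\infty.
\]
\end{prop}

\begin{proof}
The constants in this proof are universal. Let $A\ge1$, and let $\ell=\sum_{s=1}^n\delta_{\cS_s}$.

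\emph{Occupation of balls.} We claim that, outside an event of probability at most $Ce^{-cAb}$,
\begin{equation}\label{eq:frost}
\ell(B(x,\rho))\le2An\rho/r\qquad\text{for all }x\in\Z^4,\ \rho\ge1.
\end{equation}
This is trivial for $\rho\ge r$. It is therefore enough to prove it, without the factor $2$, for the radii $\rho=r2^{-k}\ge1$ with $k\ge0$. Put $M=An\rho/r=Ab2^k\rho^2$.

Suppose some ball of radius $\rho$ is visited more than $M$ times. Consider the first half of these visits. They give at least $M/2$ times $s\le n$ from which the walk makes at least $M/2$ visits to $B(\cS_s,2\rho)$. By \eqref{eq:green} and \eqref{eq:khas}, a given $s$ has this property with probability at most $2\exp(-cM/\rho^2)$. By Markov's inequality, the probability of such a ball is at most
\[
\frac{4n}M\exp(-cAb2^k)\le4\cdot2^k\exp(-cAb2^k).
\]
Summing over $k$ proves the claim.

\emph{The potential of the past.} Let $\ell_j$ be the part of $\ell$ coming from the blocks before $T_j$, and let $V_j=K_{\delta r}*\ell_j$. Then $Z_\delta=\sum_j\sum_{t\in T_j}V_j(\cS_t)$. Let $H_j$ be the event that \eqref{eq:frost} holds for $\ell_j$. On $H_j$, interpolation between $\ell^\infty(\Z^4)$ and $\ell^1(\Z^4)$ gives
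\[
\rho^{-2}\|\one_{B(0,\rho)}*\ell_j\|_{5/2}\le\rho^{-2}(2An\rho/r)^{3/5}(Cn\rho^4)^{2/5}\le CAn\rho^{1/5}r^{-3/5}.
\]
For large $n$ we have $K_{\delta r}\le4\sum_\rho\rho^{-2}\one_{B(0,\rho)}$, where $\rho$ runs over the powers of two in $[1,2\delta r]$. Hence $\|V_j\|_{5/2}\le CAn\delta^{1/5}r^{-2/5}$.

By \eqref{eq:green}, $\|p_t\|_{5/3}\le C(t+1)^{-4/5}$. Since $|T_j|\le r^2+1$, H\"older's inequality shows that on $H_j$,
\[
\sup_x\sum_{t=0}^{|T_j|}(p_t*V_j)(x)\le CAn\delta^{1/5}=:\alpha.
\]
Both $V_j$ and $H_j$ are determined by the walk before $T_j$. Applying \eqref{eq:khas} conditionally, one block at a time, we obtain
\[
\E\Big[e^{Z_\delta/(2\alpha)}\prod_j\one_{H_j}\Big]\le2^N\le4^b.
\]
Since \eqref{eq:frost} implies every $H_j$,
\[
\PP(Z_\delta>\eta nb)\le Ce^{-cAb}+4^b\exp\Big(-\frac{c\eta b}{A\delta^{1/5}}\Big).
\]
The choice $A=\delta^{-1/10}$ finishes the proof.
\end{proof}

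\section{The Leading Term: Proof of Theorem \ref{thm:two}}\label{sec:lead}

Throughout this section we assume \eqref{eq:regime} and take $n$ large.

\subsection{Introduction of the smoothed kernel}

Let $\sigma_\delta$ be a smooth radial probability density supported in $B(0,\delta)$, and set $g_\delta=g*\sigma_\delta*\sigma_\delta$. This function is positive, bounded, Lipschitz and positive definite. Since $g$ is superharmonic, and harmonic away from the origin, we have $g_\delta\le g$, with equality outside $B(0,2\delta)$.

For a finite signed measure $\mu$ of compact support, put
\[
\|\mu\|_\delta^2:=\iint g_\delta(x-y)\,\mu(dx)\mu(dy)=\cD(g*\sigma_\delta*\mu).
\]
The Cauchy--Schwarz inequality, Jensen's inequality and completion of the square give, respectively,
\begin{equation}\label{eq:hilb}
\|g_\delta*\mu\|_\infty\le g_\delta(0)^{1/2}\|\mu\|_\delta,\qquad\cD(g_\delta*\mu)\le\|\mu\|_\delta^2,\qquad\|\mu\|_\delta^2\ge2\int\sigma_\delta*v\,d\mu-\cD(v),
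\end{equation}
the last for every $v\in C_c^\infty(\R^4)$.

For a measure $\nu$ on $\Z^4$, let $\hat\nu$ be the image of $\nu/(qn)$ under $z\mapsto z/r$. Note that $(qn)^2/s_n=\pi^2r^2/8$. By \eqref{eq:green} and the positivity of $G_D$, for fixed $\delta,\eta>0$ and large $n$,
\begin{equation}\label{eq:compare}
\frac{(qn)^2}{s_n}G_D(z)\ \begin{cases}\ \ge(1-\eta)g_\delta(z/r)&\text{for all }z,\\ \ \le(1+\eta)g_\delta(z/r)&\text{for }|z|>2\delta r.\end{cases}
\end{equation}

Let $L=n^{-1}\sum_{t=1}^n\delta_{\cS_t/r}$. By the Skorokhod coupling \cite[Chapter 3]{LL}, the walk can be coupled with a Brownian motion of generator $\Delta/8$ so that w.o.p.\ they stay within distance $n^{1/3}$ up to time $n$. After rescaling, we obtain a Brownian motion $W$ with the same generator. Put $L^W=b^{-1}\int_0^b\delta_{W_t}\,dt$. Then w.o.p., simultaneously for all Lipschitz $f$,
\begin{equation}\label{eq:couple}
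\Big|\int f\,dL-\int f\,dL^W\Big|\le o(1)\Lip(f).
\end{equation}
Here and below, $o(1)$ is deterministic. We need the following two Brownian estimates.

\begin{lem}\label{lem:BM}
Let $f$ be bounded and continuous, and let $y\in\R$.
\begin{enumerate}
\item[(a)] If $\phi\in\Phi$ and $\int f\phi^2>y$, then $\liminf_{b\to\infty}b^{-1}\log\PP(\int f\,dL^W>y)\ge-\cE(\phi)$.
\item[(b)] Let $0<I<\infty$, and suppose that $\cE(\phi)\ge I$ for every $\phi\in\Phi$ with $\int f\phi^2\ge y$. If $|f|,|y|\le M$, $\eta>0$ and $b\ge1+2M/\eta$, then, with $C$ universal,
\[
\PP\Big(\int f\,dL^W\ge y+\eta,\ |W_b|\le b^2\Big)\le Cb^4e^{-(b-1)I}.
\]
\end{enumerate}
\end{lem}

Part (a) is the Donsker--Varadhan lower bound for a weakly open set \cite{DV1}. Part (b) is proved in Appendix \ref{app:BM}.

For a given choice of blocks, we write
\[
\chi_N:=\sum_{i=1}^NX(T_i)-X_n.
\]

\subsection{Large deviation upper bound}

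Fix $y\in(0,x)$ and put $I=\cI_\epsilon(y)$. Choose $\eta>0$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:param}
(1+\eta)\gamma^{-4}(y+3\eta)+3\eta<x.
\end{equation}
Take dyadic blocks with $b\le N<2b$, and let $e=\sum_ie_i$. The parameter $\delta$ is chosen in Step 2.

\medskip\noindent\emph{Step 1: a weighted test measure.} Let $w:\R^4\to[0,1]$, regarded as a function on $\Z^4$ through $z\mapsto w(z/r)$. Since $2w(z)w(z')\le w(z)^2+w(z')^2$ and $G_De_i\le1$, we have $\|we_i\|_G^2\le\int w^2\,de_i$. Taking $\nu=we$ in \eqref{eq:var} gives
\[
X_n\ge\int(2w-w^2)\,de-\sum_{i\ne j}\langle we_i,G_D(we_j)\rangle.
\]
The total mass of $e$ is $\sum_iX(T_i)$, so this reads
\[
\chi_N\le\int(1-w)^2\,de+\sum_{i\ne j}\langle we_i,G_D(we_j)\rangle.
\]
Use \eqref{eq:compare} at distances above $2\delta r$, and Lemma \ref{lem:dom} at the other distances. We find that w.o.p., for all $w$,
\begin{equation}\label{eq:step1}
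\frac{\chi_N}{s_n}\le\int\frac{(1-w)^2}{\epsilon_n}\,d\hat e+(1+\eta)\|w\hat e\|_\delta^2+\frac{C_0Z_{4\delta}}{nb}+o(1),
\end{equation}
where $C_0$ is universal.

\medskip\noindent\emph{Step 2: passage to the occupation measure.} By Proposition \ref{prop:short}, we can fix $\delta$ so that $\PP(C_0Z_{4\delta}>\eta nb)\le e^{-Ib}$ for large $n$.

By Hoeffding's inequality, w.o.p.\ $\cS(U)$ has diameter at most $n^{(1+\gamma)/4}=o(r)$ for every $\gamma$-cell $U$. Together with \eqref{eq:cell}, this shows that w.o.p., simultaneously for all Lipschitz $f\ge0$,
\begin{equation}\label{eq:domL}
\int f\,d\hat e\le\gamma^{-2}\int f\,dL+o(1)\Lip(f).
\end{equation}

Let $w$ minimize the quadratic function
\[
Q(w):=\int\frac{(1-w)^2}{\epsilon_n}\,dL+\|wL\|_\delta^2
\]
over functions from the finite support of $L$ to $[0,1]$. Put $\nu=wL$ and $v=g_\delta*\nu\ge0$. The first order conditions say that $w=(1-\epsilon_nv)_+$ on the support of $L$, and we extend $w$ to $\R^4$ by this formula. By \eqref{eq:h} and $\int wv\,dL=\|\nu\|_\delta^2$,
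\begin{equation}\label{eq:dual}
Q(w)=\int h_{\epsilon_n}(v)\,dL-\|\nu\|_\delta^2\le\Psi(\nu,L),\qquad\Psi(\nu,\mu):=\int h_\epsilon(g_\delta*\nu)\,d\mu-\|\nu\|_\delta^2.
\end{equation}

The measure $\nu$ has mass at most one. Hence the functions $v$, $w$ and $(1-w)^2/\epsilon_n=\epsilon_n\min(v,\epsilon_n^{-1})^2$ are bounded and Lipschitz, with constants depending only on $\delta$. We may thus apply \eqref{eq:domL} once to the first term of \eqref{eq:step1}, and in each variable to the second. Their sum is at most $(1+\eta)\gamma^{-4}Q(w)+o(1)$.

By \eqref{eq:center} and \eqref{eq:blocks}, we have $\E X_n-X_n\le\chi_N+\eta s_n$ outside a negligible event. Combining these bounds with \eqref{eq:param}, we see that outside an event of probability at most $2e^{-Ib}$,
\begin{equation}\label{eq:step2}
\E X_n-X_n\ge xs_n\quad\Longrightarrow\quad\Psi(\nu,L)\ge y+3\eta.
\end{equation}

\medskip\noindent\emph{Step 3: polynomially many test functions.} The event $\sup_{t\le b}|W_t|>b^2$ has probability at most $Ce^{-cb^3}$, so it is negligible. Outside it, w.o.p.\ $\nu$ belongs to the set $\mathcal M$ of nonnegative measures on $B(0,b^2+1)$ of mass at most one.

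We approximate $\mathcal M$ by Maurey's sampling argument \cite{Pi}. Given a nonzero $\mu\in\mathcal M$ of mass $|\mu|$, sample independent points $Y_1,\dots,Y_k$ from $\mu/|\mu|$. Then
\[
\E\Big\|\mu-\frac{|\mu|}k\sum_{l=1}^k\delta_{Y_l}\Big\|_\delta^2\le\frac{g_\delta(0)}k.
\]
Since $\|\delta_z-\delta_{z'}\|_\delta^2\le2\Lip(g_\delta)|z-z'|$, we can move the points to a fine fixed grid at small cost. We can also round $|\mu|$ to a multiple of $1/k$. Therefore, for any fixed accuracy, $\mathcal M$ has a deterministic net $\mathcal N$ in $\|\cdot\|_\delta$, consisting of nonnegative measures of mass at most one, with $|\mathcal N|\le Cb^C$.

By \eqref{eq:hilb}, on such measures $\Psi(\cdot,L)$ is Lipschitz in $\|\cdot\|_\delta$ with constant $4g_\delta(0)^{1/2}$. Choose the accuracy so that passing to the net costs at most $\eta$, and then use \eqref{eq:couple}. Outside a negligible event, the conclusion of \eqref{eq:step2} implies that $|W_b|\le b^2$ and, for some $\mu\in\mathcal N$,
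\[
\int f_\mu\,dL^W\ge y+\|\mu\|_\delta^2+\eta,\qquad f_\mu:=h_\epsilon(g_\delta*\mu).
\]

Suppose $\phi\in\Phi$ satisfies $\int f_\mu\phi^2\ge y+\|\mu\|_\delta^2$. Testing $F_\epsilon$ with $g_\delta*\mu$ and using \eqref{eq:hilb}, we get $F_\epsilon(\phi)\ge y$. Hence $\cE(\phi)\ge I$. So Lemma \ref{lem:BM}(b) applies, with $M=y+2g_\delta(0)$ for every $\mu$. A union bound gives
\[
\PP(\E X_n-X_n\ge xs_n)\le Cb^Ce^{-Ib}.
\]
Letting $y\uparrow x$ proves the upper bound in Theorem \ref{thm:two}.

\subsection{Large deviation lower bound}

Fix $x<y<y'$, with $y'<1$ if $\epsilon=1$, and fix $\phi\in\Phi$ with $F_\epsilon(\phi)\ge y'$. Since $\phi^2\in L^{4/3}$, the functional maximized in $F_\epsilon(\phi)$ is continuous on the nonnegative functions of $\dot H^1$. By density, there are $0\le v\in C_c^\infty(\R^4)$ and $\delta>0$ such that
\begin{equation}\label{eq:choice}
\int f\phi^2>y+\cD(v),\qquad f:=h_\epsilon(\sigma_\delta*v).
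\end{equation}
Let $\eta>0$ be small. The constants below may depend on $v$ and $\delta$, but not on $\eta$. This time we take dyadic blocks with $b^2\le N<2b^2$.

\medskip\noindent\emph{Step 1: splitting the equilibrium measure.} Write the equilibrium measure of $\cS[1,n]$ as $\nu=\sum_i\nu_i$, where $\nu_i$ is its restriction to the sites first visited during $T_i$. Then $0\le\nu_i\le e_i$, so $w_i:=\nu_i(\Z^4)/X(T_i)$ lies in $[0,1]$.

We have $X_n=2\nu(\Z^4)-\|\nu\|_G^2$. Applying \eqref{eq:var} to each pair $(\cS(T_i),\nu_i)$ gives the identity
\[
\chi_N=\sum_i\|e_i-\nu_i\|_G^2+\sum_{i\ne j}\langle\nu_i,G_D\nu_j\rangle.
\]
Moreover $\langle e_i-\nu_i,G_De_i\rangle=(1-w_i)X(T_i)$ and $\|e_i\|_G^2=X(T_i)$. By the Cauchy--Schwarz inequality, $\|e_i-\nu_i\|_G^2\ge(1-w_i)^2X(T_i)$.

Put $m_i=X(T_i)/(qn)$ and $u_i=\min_{t\in T_i}(\sigma_\delta*v)(\cS_t/r)$. The measure $\hat\nu_i$ has mass $w_im_i$. Using \eqref{eq:compare}, then \eqref{eq:hilb} and \eqref{eq:h}, we obtain
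\begin{align}
\frac{\chi_N}{(1-\eta)s_n}&\ge\sum_im_i\frac{(1-w_i)^2}{\epsilon_n}+\|\hat\nu\|_\delta^2-g_\delta(0)\sum_im_i^2\notag\\
&\ge\sum_im_i\Big[\frac{(1-w_i)^2}{\epsilon_n}+2w_iu_i\Big]-\cD(v)-g_\delta(0)\sum_im_i^2\notag\\
&\ge\sum_im_ih_{\epsilon_n}(u_i)-\cD(v)-g_\delta(0)\sum_im_i^2.\label{eq:low1}
\end{align}

\medskip\noindent\emph{Step 2: passage to the occupation measure.} By Lemma \ref{lem:upper}, w.o.p.\ $\sum_im_i^2\le C/N=o(1)$. By \eqref{eq:mean} and \eqref{eq:blocks}, outside a negligible event,
\[
\sum_i\big|m_i-|T_i|/n\big|\le2\eta.
\]
The diameters of the sets $\cS(T_i)$ are independent, with $\psi_1$-norm at most $C\sqrt{n/N}\le Cr/\sqrt b$. Their sum exceeds $\eta Nr$ with probability at most $2^N\exp(-c\eta\sqrt b\,N)$, which is negligible. Also, $f$ is bounded and Lipschitz, and $h_{\epsilon_n}\to h_\epsilon$ uniformly on bounded sets. Therefore \eqref{eq:low1} and \eqref{eq:couple} give, outside a negligible event,
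\begin{equation}\label{eq:low2}
\frac{\chi_N}{s_n}\ge\int f\,dL^W-\cD(v)-C\eta.
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.} Since $\log N=O(\log b)=o(b)$, the right side of \eqref{eq:center} is $o(s_n)$. With \eqref{eq:blocks}, this gives $\E X_n-X_n\ge\chi_N-2\eta s_n$ outside a negligible event.

Choose $\eta$ so that $(C+2)\eta<y-x$, with $C$ as in \eqref{eq:low2}. Then, up to a negligible event, $\int f\,dL^W>y+\cD(v)$ implies $\E X_n-X_n\ge xs_n$. By \eqref{eq:choice} and Lemma \ref{lem:BM}(a),
\[
\liminf_{n\to\infty}\frac1b\log\PP(\E X_n-X_n\ge xs_n)\ge-\cE(\phi).
\]
Optimizing over $\phi$ gives the bound $-\cI_\epsilon(y')$. Letting $y'\downarrow x$ completes the proof of Theorem \ref{thm:two}. \qed

\appendix

\section{Variational Estimates}

\subsection{The rate function: proof of Proposition \ref{prop:J}}

Write $V=V(\phi,v)=\int(1-v)^2\phi^2$. The dilation $(\phi,v)\mapsto(\lambda^2\phi(\lambda\,\cdot),v(\lambda\,\cdot))$ preserves $V$, multiplies $\cE$ by $\lambda^2$, and divides $\cD$ by $\lambda^2$. We claim that
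\begin{equation}\label{eq:Jinv}
\frac1{J(a)}=\sup_{\phi\in\Phi,\ 0\ne v\in\dot H^1}\frac{a-V(\phi,v)}{\cE(\phi)\cD(v)}.
\end{equation}
A pair with $V<a$ can be dilated so that $\cD(v)=a-V$, and then $\Gamma(\phi)\le a$. Conversely, suppose $\Gamma(\phi)\le a<1$. The convex coercive problem defining $\Gamma(\phi)$ has a minimizer $v\ne0$, and $\cD(v)\le a-V$. These two observations prove \eqref{eq:Jinv}.

Let $\phi$ be the Dirichlet ground state of the unit ball, and let $v=\min(1,|x|^{-2})$. Then $V=0$, $\cE=j_1^2/8$ and $\cD=4$. Hence
\begin{equation}\label{eq:Jup}
aJ(a)\le j_1^2/2.
\end{equation}

For a general pair with $V<a$, put $y=\int v\phi^2$. Jensen's inequality gives $V\ge(1-y)^2$, so $y>0$. The Cauchy--Schwarz inequality and \eqref{eq:F0} give $y^2\le\cD(v)F_0(\phi)\le\kappa_*\cE(\phi)\cD(v)$. Therefore
\[
\frac1{J(a)}\le\kappa_*\sup_{y>0}\frac{a-(1-y)^2}{y^2}=\frac{\kappa_*a}{1-a},
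\]
which is the asserted lower bound on $J$.

Thus $1/J$ is finite and positive. It is convex by \eqref{eq:Jinv}, and hence continuous. Dividing \eqref{eq:Jinv} by $a$ shows that $aJ(a)$ is nonincreasing, so $J$ is strictly decreasing. It remains to compute the two limits, which also show that $J$ is onto.

\emph{The limit $a\uparrow1$.} Fix $\phi\in\Phi$, and take $v=(1-a)\,g*\phi^2/F_0(\phi)$. Then
\[
\cD(v)=\frac{(1-a)^2}{F_0(\phi)},\qquad a-V=(1-a)-O((1-a)^2).
\]
So $\limsup_{a\uparrow1}J(a)/(1-a)\le\cE(\phi)/F_0(\phi)$. The infimum of this ratio over $\phi$ is $1/\kappa_*$, which matches the lower bound.

\emph{The limit $a\downarrow0$.} Let $a_k\to0$. By \eqref{eq:Jinv}, there are pairs $(\phi_k,v_k)$ with $V<a_k$ and $\cE(\phi_k)\cD(v_k)\le a_kJ(a_k)+o(1)$. Fix $\eta\in(0,1)$, and let $\Omega_k=\{v_k>1-\eta\}$. This set has finite measure, and $\int_{\Omega_k^c}\phi_k^2\le a_k/\eta^2$. For large $k$, we may dilate so that $\Omega_k$ has the volume of the unit ball.

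The symmetric decreasing rearrangement of $(v_k)_+$ is at least $1-\eta$ on the unit ball. So the P\'olya--Szeg\H o inequality gives $\cD(v_k)\ge4(1-\eta)^2$. By \eqref{eq:Jup}, $\cE(\phi_k)$ is then bounded.

The rearrangements $\phi_k^*$ of $|\phi_k|$ satisfy $\cE(\phi_k^*)\le\cE(\phi_k)$ and $\int_{|x|>1}(\phi_k^*)^2\to0$. By Rellich's theorem, every subsequence has a further subsequence that converges in $L^2$ and weakly in $H^1$. The limit has norm one and vanishes outside the unit ball. Hence $\liminf_k\cE(\phi_k)\ge j_1^2/8$, and
\[
\liminf_{k\to\infty}a_kJ(a_k)\ge(1-\eta)^2j_1^2/2.
\]
Letting $\eta\to0$ and recalling \eqref{eq:Jup} finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:BM}(b)}\label{app:BM}

The map $\phi^2\mapsto\cE(|\phi|)$ is convex. Hence the set
\[
\Big\{\Big(\int f\phi^2,z\Big):\phi\in\Phi,\ z\ge\cE(\phi)\Big\}\subset\R^2
\]
is convex. By hypothesis, it does not meet $(y,\infty)\times(-\infty,I)$. By separation, there are $\alpha,\beta\ge0$, not both zero, such that
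\[
\alpha\int f\phi^2-\beta\cE(\phi)\le\alpha y-\beta I\qquad\text{for all }\phi\in\Phi.
\]
If $\beta=0$, then $f\le y$ and the event in question is empty. Otherwise, put $\theta=\alpha/\beta$. The spectrum of $\Delta/8+\theta f$ on $L^2(\R^4)$ is then bounded above by $\theta y-I$.

Bound the integral over $[0,1]$ by $M$, and apply the Feynman--Kac formula on $[1,b]$. The density of $W_1$ lies in $L^2$, and $\|\one_{B(0,b^2)}\|_2=Cb^4$. Thus
\[
\E\Big[\exp\Big(\theta\int_0^bf(W_t)\,dt\Big);\ |W_b|\le b^2\Big]\le Cb^4e^{\theta M+(b-1)(\theta y-I)}.
\]
By Chebyshev's inequality, the probability in (b) is at most $Cb^4e^{\theta(M-y-b\eta)}e^{-(b-1)I}$. Since $b\eta\ge2M$, the first exponential is at most one. \qed

\begin{thebibliography}{99}

\bibitem{AO} A. Adhikari and I. Okada. Moderate deviations for the capacity of the random walk range in dimension four. arXiv:2310.07685.

\bibitem{AP} A. Adhikari and J. Park. Capacity of the range of random walk: moderate deviations in dimensions 4 and 5. arXiv:2507.05585.

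\bibitem{AS} A. Asselah and B. Schapira. Deviations for the capacity of the range of a random walk. \emph{Electron. J. Probab.} 25 (2020), no. 154.

\bibitem{ASS1} A. Asselah, B. Schapira and P. Sousi. Capacity of the range of random walk on $\Z^d$. \emph{Trans. Amer. Math. Soc.} 370 (2018).

\bibitem{ASS2} A. Asselah, B. Schapira and P. Sousi. Capacity of the range of random walk on $\Z^4$. \emph{Ann. Probab.} 47 (2019).

\bibitem{BCR} R. Bass, X. Chen and J. Rosen. Moderate deviations for the range of planar random walks. \emph{Mem. Amer. Math. Soc.} 198 (2009).

\bibitem{BBH} M. van den Berg, E. Bolthausen and F. den Hollander. Moderate deviations for the volume of the Wiener sausage. \emph{Ann. of Math.} 153 (2001).

\bibitem{Ch} Y. Chang. Two observations on the capacity of the range of simple random walks on $\Z^3$ and $\Z^4$. \emph{Electron. Commun. Probab.} 22 (2017).

\bibitem{DO} A. Dembo and I. Okada. Capacity of the range of random walk: the law of the iterated logarithm. \emph{Ann. Probab.} 52 (2024).

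\bibitem{DV1} M. D. Donsker and S. R. S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I and III. \emph{Comm. Pure Appl. Math.} 28 (1975) and 29 (1976).

\bibitem{DV2} M. D. Donsker and S. R. S. Varadhan. Asymptotics for the Wiener sausage. \emph{Comm. Pure Appl. Math.} 28 (1975).

\bibitem{JO} N. C. Jain and S. Orey. On the range of random walk. \emph{Israel J. Math.} 6 (1968).

\bibitem{KL} M. Kac and J. M. Luttinger. Scattering length and capacity. \emph{Ann. Inst. Fourier} 25 (1975).

\bibitem{Kh} R. Z. Khas'minskii. On positive solutions of the equation $\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.} 4 (1959).

\bibitem{La} G. F. Lawler. \emph{Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{LG} J.-F. Le Gall. Propri\'et\'es d'intersection des marches al\'eatoires. I. \emph{Comm. Math. Phys.} 104 (1986).

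\bibitem{Pi} G. Pisier. Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, \'Ecole Polytechnique.

\end{thebibliography}

\end{document}
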